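\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\PP}{\mathsf P}
\newcommand{\EE}{\mathsf E}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent #1.\ \textit{#2.}}

\title{Embedding laws by reversed barriers\\ without the Markov property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cox and Peskir proved that a recurrent diffusion on the line can be stopped in any law not charging its starting point by two monotone functions of time, which bound a reversed barrier. We remove the Markov property and the restriction to the line. Let $X$ be any c\`adl\`ag quasi-left-continuous process in a Polish space, and let $\mu$ be a law such that $X$ almost surely visits each set of positive $\mu$-measure. Then $\mu$ is embedded by the entry time into a reversed barrier, with one independent uniform variable deciding what happens on its edge. Under a natural normalisation this time is unique, and it is minimal. We give a necessary and sufficient condition on $X$ for the uniform variable to be superfluous, and we show that quasi-left-continuity cannot be dropped. In particular, the existence and uniqueness theorems of Cox and Peskir hold for fractional Brownian motion with any Hurst index. The proof treats the problem as a stable matching of paths with states.
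\end{abstract}

\section{Introduction}

Given a process $X$ and a law $\mu$, the Skorokhod embedding problem asks for a stopping time $\tau$ with $X_\tau\sim\mu$; see Ob{\l}\'oj \cite{Ob} for a survey. We are concerned with solutions given by a \emph{reversed barrier}. Each state $x$ has a deadline $\rho(x)$, and the process is stopped as soon as it reaches a state whose deadline has not passed. For a continuous real process started at $0$ this amounts to stopping at an increasing function $b$ or a decreasing function $c$ of time.

These solutions originate in the filling scheme of Rost \cite{Ro} for Markov processes. Chacon \cite{Ch} identified Rost's time with the entry time into a reversed barrier for standard processes in duality with sufficiently regular transition densities. McConnell \cite{Mc} obtained $b$ and $c$ for Brownian motion from a Stefan problem. Cox and Peskir \cite[Theorems 1 and 10, Corollary 8]{CP} proved that $b$ and $c$ exist and are unique for every recurrent diffusion started at $0$ and every $\mu$ with $\mu(\{0\})=0$. They conjectured extensions to more general Markov processes \cite[Remark 7]{CP}. Other work treats more general initial laws and diffusion coefficients by obstacle problems and optimal stopping \cite{CW,GOR,DA}, and multidimensional Brownian motion and some Feller processes by optimal transport \cite{BCH,GKP}. For the companion barrier of Root, Gassiat, Oberhauser and Zou \cite{GOZ} treat transient standard processes in duality.

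All these results concern Markov processes, and the general methods among them depend on this. They use a potential kernel, a generator, or the exchange of the futures of two paths that sit at the same state. The compactness argument of \cite{CP} is less tied to the Markov property, but it needs monotone functions and hence the order of the line. A related one-dimensional result is the existence theorem of Klump and Savov \cite{KS} for the inverse first-passage problem, in which the law of $\tau$ is prescribed.

We prove that a reversed barrier can be attached to \emph{every} c\`adl\`ag quasi-left-continuous process in a Polish space and \emph{every} finite measure (Theorem~\ref{T1}). It embeds a law $\mu$ whenever $X$ almost surely visits each set charged by $\mu$. There is no assumption on the initial law, on densities or on moments. In this generality the edge of the barrier has to be randomised, and Theorem~\ref{T2} characterises the processes for which this can be avoided. We deduce the existence of $b$ and $c$ for a large class of Gaussian processes (Corollary~\ref{C1}), and a non-randomised embedding of all laws on $\RR^d\setminus\{0\}$ in fractional Brownian motion with $Hd<1$ (Corollary~\ref{C2}). Uniqueness and minimality hold in full generality (Sections~\ref{S3} and~\ref{S4}). The optimality property of \cite{CP} survives up to a factor of two, and this factor is sharp (Section~\ref{S5}).

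The method comes from the theory of stable matchings. Paths prefer to stop early, states prefer paths that arrive early, and $\mu$ gives the capacities of the states. Stable allocations of measures were introduced by Hoffman, Holroyd and Peres \cite{HHP}, and they were used for a different Brownian embedding by Last, M\"orters and Thorisson \cite{LMT}. We build approximate barriers by a version of the Gale--Shapley procedure \cite{GS}. The difficulty is that these barriers are merely measurable and have no evident convergent subsequence. We therefore average many of them and take quantiles. For finite markets, the fact that quantiles of stable matchings are stable is due to Teo and Sethuraman \cite{TS}; see also \cite{STQ}. Parts 2, 3, 5 and 6 of the proof below make this principle work for approximate matchings of paths with states.

\section{Existence}\label{S2}

Throughout, $E$ is a Polish space and $X$ is a c\`adl\`ag process with values in $E$. We assume that $X$ is \emph{quasi-left-continuous} in the usual augmentation of its own filtration: $X_{T_n}\to X_T$ a.s.\ on $\{T<\infty\}$ whenever stopping times $T_n$ increase to $T$. This holds for all continuous processes and all Hunt processes. Let $\xi$ be uniform on $(0,1)$ and independent of $X$.

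Put $X_\infty=\partial$, an isolated point outside $E$. A \emph{random time} is any random variable $\theta$ with values in $[0,\infty]$, possibly defined on an extension of the probability space. We write
\[
\mu_\theta(D)=\PP(X_\theta\in D)\qquad\text{for Borel }D\subseteq E.
\]
A \emph{randomised stopping time} is a stopping time of the filtration obtained by revealing at time $0$ a family of variables, including $\xi$, that is independent of $X$. Conditioning on these variables shows that $X$ remains quasi-left-continuous in this filtration.

A \emph{reversed barrier} is a subset of $[0,\infty)\times E\times(0,1)$ of the form
\begin{equation}\label{bar}
B=\{(t,x,z): t<\rho(x),\text{ or }t=\rho(x)\text{ and }z<\eta(x)\},
\end{equation}
where $\rho:E\to[0,\infty]$ and $\eta:E\to[0,1]$ are Borel. For Borel $D\subseteq E$ put
\[
\tau_B^D=\inf\{t\ge0:(t,X_t,\xi)\in B,\ X_t\in D\},\qquad
\tau_B=\tau_B^E,\qquad
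\sigma_\rho=\inf\{t\ge0:t<\rho(X_t)\}.
\]
We call $B$ \emph{proper} if, for every Borel $D$,
\begin{equation}\label{proper}
\tau_B^D=\tau_B\quad\text{a.s. on }\{X_{\tau_B}\in D\}.
\end{equation}
This says that a path which stops in $D$ is stopped by the part of the barrier over $D$. It is automatic when the infimum defining $\tau_B$ is attained, and it takes the place of the usual requirement that a barrier be closed. Taking $D=\{\rho<q\}$ with $q$ rational, we see that for a proper barrier the time $\tau=\tau_B$ satisfies, almost surely,
\begin{equation}\label{basic}
\tau\le\sigma_\rho,\qquad\text{and}\qquad \tau\le\rho(X_\tau)\ \text{ on }\{\tau<\infty\}.
\end{equation}
We say that $B$ \emph{fills} a finite measure $\mu$ if $B$ is proper, $\mu_{\tau_B}\le\mu$, and $\mu-\mu_{\tau_B}$ is carried by $\{\rho=\infty\}$. Thus mass can be missing only at states which stop every path that reaches them.

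\begin{teo}[Existence]\label{T1}
Let $X$ be a c\`adl\`ag quasi-left-continuous process in a Polish space $E$, and let $\mu$ be a finite Borel measure on $E$.
\begin{enumerate}
\item[\textup{(I)}] There is a reversed barrier $B$ that fills $\mu$.
\item[\textup{(II)}] If $\mu$ is a probability measure and each Borel set of positive $\mu$-measure is visited by $X$ almost surely, then $\tau_B<\infty$ a.s.\ and $X_{\tau_B}\sim\mu$.
\item[\textup{(III)}] The same conclusion holds if $X$ is a Hunt process and $\mu$ is the law of $X$ at some finite randomised stopping time.
\end{enumerate}
\end{teo}

The hypothesis in (II) is clearly necessary if all laws absolutely continuous with respect to $\mu$ are to be embedded, by any random times at all. Part (III) is close to Rost's theorem \cite{Ro}. It is included to show that no attainable law is lost in the Markov case.

\begin{proof}
Parts 1--7 prove (I). In Part 7 we use Proposition~\ref{Pmin}, whose short proof is independent of the rest of the paper.

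We work on the Polish space $\Omega$ of triples $\omega=(X,\xi,v)$, where $v$ is a further independent uniform variable known at time $0$. The \emph{monotone form} of a randomised stopping time is the $v$-quantile of its conditional law given $(X,\xi)$. This is a stopping time on $\Omega$ having the same joint law with $(X,\xi)$. Passing to monotone forms preserves inequalities.

\step{1}{Two tools}

\step{1.1}{Borel functions of convergent sequences}
Let $Y_n\to Y$ a.s.\ in $E\cup\{\partial\}$, and suppose that the law of each $Y_n$ is at most $\mu$ on $E$. Then so is the law of $Y$. Let $f_n,f$ be Borel maps into a compact metric space, with a common value at $\partial$, such that $f_n\to f$ $\mu$-a.e. Then
\begin{equation}\label{lusin}
f_n(Y_n)\to f(Y)\quad\text{in probability}.
\end{equation}
Indeed, the theorems of Egorov and Lusin give a compact set $C$, with $\mu(E\setminus C)$ as small as we like, on which $f$ is continuous and $f_n\to f$ uniformly.

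\step{1.2}{A dichotomy}
Let $\Lambda\subseteq\Omega\times[0,\infty)$ be optional and let $\lambda$ be a finite measure on $E$. Then one of the following holds:
\begin{enumerate}
\item[(A)] there is a randomised stopping time $\theta$ with $\PP(\theta<\infty)>0$, $\mu_\theta\le\lambda$, and $(\omega,\theta)\in\Lambda$ on $\{\theta<\infty\}$;
\item[(B)] there is a $\lambda$-null Borel set $N$ such that, a.s., $X_t\in N$ for all $t$ with $(\omega,t)\in\Lambda$.
\end{enumerate}
We use the following consequence of Kellerer's duality theorem \cite{Ke}, which plays a similar role in \cite{BCH}. If an analytic subset of a product of two Polish probability spaces is null for every coupling, then it is contained in the union of two cylinders over null sets.

We may assume that $\lambda\ne0$ and that $\Lambda$ is Borel. The set
\[
M=\{(\omega,x):X_t(\omega)=x\text{ for some }t\text{ with }(\omega,t)\in\Lambda\}
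\]
is analytic. If (B) fails, then $M$ carries a nonzero measure $\pi$ whose marginals are at most $\PP$ and $\lambda$. Choose a time $t(\omega,x)$ as in the definition of $M$ by the Jankov--von Neumann selection theorem. Dual optional projection \cite[Chapter VI]{DM} gives an adapted increasing process $L$, with $L_{0-}=0$, such that
\[
\EE\int_{[0,\infty)}Z_t\,dL_t=\int Z_{t(\omega,x)}(\omega)\,\pi(d\omega,dx)
\]
for all optional $Z\ge0$. Let $\theta=\inf\{t:L_t\ge v'\}$, where $v'$ is a new uniform variable. Then $\PP(\theta<\infty)=\EE(L_\infty\wedge1)>0$ and $\EE(Z_\theta;\theta<\infty)\le\EE\int Z\,dL$. Taking $Z=1_{\Lambda^c}$ and $Z=1_D(X)$ gives (A).

\step{2}{Touching without crossing}
We claim that there are Borel functions $r_1,r_2,\ldots:E\to[0,\infty]$ with the following property. For every Borel $\rho$ there is a $\mu$-null set $N_\rho$ such that, a.s., for all $t$,
\begin{equation}\label{graphs}
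t=\rho(X_t),\quad t<\sigma_\rho,\quad X_t\notin N_\rho
\quad\Longrightarrow\quad t=r_j(X_t)\text{ for some }j.
\end{equation}
For rational $q>0$ let $\mathcal T_q$ consist of the pairs $(\rho,\mu_\theta)$, where $\rho$ is Borel and $\theta$ is a random time such that $\mu_\theta\le\mu$ and
\[
\theta=\rho(X_\theta)<q\le\sigma_\rho\quad\text{on }\{\theta<\infty\}.
\]
Take two such pairs $(\rho,\mu_\theta)$ and $(\rho',\mu_{\theta'})$, and put $\Gamma=\{\sigma_\rho\ge q\}$ and $\Gamma'=\{\sigma_{\rho'}\ge q\}$. On $\{\theta<\infty\}\cap\Gamma'$ we have $\rho'(X_\theta)\le\theta=\rho(X_\theta)$. Hence $\mu_\theta(\rho'>\rho)\le\PP(\Gamma\setminus\Gamma')$. Together with the symmetric inequality this gives
\begin{equation}\label{close}
\mu_\theta(\rho\ne\rho')\le\PP(\Gamma\triangle\Gamma')+\|\mu_\theta-\mu_{\theta'}\|,
\end{equation}
where the norm is total variation. The points $(1_\Gamma,d\mu_\theta/d\mu)$ lie in the separable space $L^1(\PP)\times L^1(\mu)$. For each $q$ choose countably many members of $\mathcal T_q$ whose points are dense among those of $\mathcal T_q$, and let $(r_j)$ list the first components of all the chosen pairs. By \eqref{close}, for every $(\rho,\mu_\theta)\in\mathcal T_q$ we have $\rho(x)\in\{r_j(x):j\ge1\}$ for $\mu_\theta$-a.e.\ $x$.

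Now apply Part 1.2 with $\lambda=\mu$ to the set of $(\omega,t)$ such that $t<\sigma_\rho$ and $t=\rho(X_t)\notin\{r_j(X_t):j\ge1\}$. A time $\theta$ as in (A), restricted to $\{\theta<q\le\sigma_\rho\}$ for a suitable $q$, would contradict what we have just shown. So (B) holds, and this is \eqref{graphs}.

\step{3}{Priorities and thresholds}

\step{3.1}{Definitions}
For $t\in[0,\infty)$, $x\in E$ and $z\in[0,1]$ put
\begin{equation}\label{prio}
A(t,x,z)=t+\sum_{j\ge1}2^{-j}\bigl(1_{\{r_j(x)<t\}}+z\,1_{\{r_j(x)=t\}}\bigr).
\end{equation}
This ranks the visits to $x$ by their times, and breaks ties on the graphs of the $r_j$ by $z$. The function $A(\cdot,x,0)$ is strictly increasing and left-continuous, vanishes at $0$, and has right limits $A(\cdot,x,1)$. Also, $A(t,x,0)$ is a lower semicontinuous function of $(t,r_1(x),r_2(x),\ldots)$.

A \emph{threshold} is a Borel function $h:E\to[0,\infty]$. We write
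\[
T(h)=\inf\{t\ge0:A(t,X_t,\xi)<h(X_t)\}.
\]
The set $\{A<h\}$ is a reversed barrier. Its deadline is $\rho(x)=\sup\{t:A(t,x,0)\le h(x)\}$, so that $\{\rho=\infty\}=\{h=\infty\}$. Where $h(x)<\infty$ we have
\[
A(\rho(x),x,0)\le h(x)\le A(\rho(x),x,1),
\]
and $\eta(x)$ is the least $z$ with $A(\rho(x),x,z)=h(x)$. For this barrier $\tau_B^D=T(h1_D)$, with the convention $\infty\cdot0=0$.

\step{3.2}{Continuity in the threshold}
For every threshold $h$ there are compact sets $C$, with $\mu(E\setminus C)$ arbitrarily small, such that
\begin{equation}\label{cont}
S:=\lim_{k\to\infty}S_k\ge T(h)\quad\text{a.s.},\qquad\text{where }S_k=T\bigl((h+1/k)1_C\bigr).
\end{equation}
To see this, let $\rho$ be the deadline belonging to $h$. By Lusin's theorem choose $C\subseteq E\setminus N_\rho$ on which $h$, $\rho$, $A(\rho(\cdot),\cdot,0)$ and $A(\rho(\cdot),\cdot,1)$ are continuous; the last two are taken to be infinite where $\rho=\infty$. For fixed $\xi$ the sets
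\[
K_k=\{(t,x):x\in C,\ \rho(x)\le t\le\rho(x)+1/k,\ A(\rho(x),x,\xi)\le h(x)+1/k\}
\]
are closed in $[0,\infty)\times E$ and decrease with $k$. If $t>\rho(x)$, then $A(t,x,\xi)\ge h(x)+t-\rho(x)$. Hence $(t,x)\in K_k$ whenever $x\in C$, $t\ge\rho(x)$ and $A(t,x,\xi)<h(x)+1/k$.

Consider the event $\{S<T(h)\}$. Since $t\ge\rho(X_t)$ for $t<T(h)$, right-continuity gives $(S_k,X_{S_k})\in K_k$. The stopping times $S_k$ increase, so quasi-left-continuity gives $(S,X_S)\in\bigcap_kK_k$. Thus
\[
X_S\in C,\qquad S=\rho(X_S)<\sigma_\rho,\qquad A(S,X_S,\xi)\le h(X_S).
\]
By \eqref{graphs}, the map $z\mapsto A(S,X_S,z)$ is strictly increasing. So for rational $q\in(S,T(h))$ the value $\xi$ is the least $z$ such that $A(s,X_s,z)\ge h(X_s)$ for all $s\le q$. Given the path $X$, this leaves countably many possible values of $\xi$. The event is therefore null, which proves \eqref{cont}.

\step{4}{Construction: Approximate barriers}
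Fix $\eps>0$. We construct a threshold $h\ge\eps$ and a stopping time $\tau$ on $\Omega$ such that
\begin{align}
&\tau\le T(h-\eps)\quad\text{a.s.},\label{a1}\\
&T(h1_D)\le\tau\quad\text{a.s. on }\{X_\tau\in D\},\text{ for each Borel }D\subseteq E,\label{a2}\\
&A(\tau,X_\tau,0)\le h(X_\tau)\quad\text{a.s. on }\{\tau<\infty\},\qquad\text{and}\quad\mu_\tau\le\mu,\label{a3}\\
&\mu-\mu_\tau\text{ is carried by }\{h=\infty\}.\label{a4}
\end{align}
For any threshold $h$ let $\mathcal C(h)$ be the set of stopping times in monotone form that satisfy \eqref{a2} and \eqref{a3}. It contains $\infty$ and grows with $h$. It is closed under decreasing limits. Indeed, along a decreasing sequence the stopped positions converge by right-continuity, and we can apply \eqref{lusin} to $1_D$, to $h$ and to $(r_j)$.

Every element of $\mathcal C(h)$ dominates a minimal one. To find it, choose a decreasing sequence in which the $(i+1)$th term maximises $\EE e^{-\tau}$, up to an error $1/i$, among the elements below the $i$th term, and take the limit.

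Let $\tau$ be minimal in $\mathcal C(h)$. Apply Part 1.2 to
\[
\Lambda=\{(\omega,t):t<\tau,\ A(t,X_t,\xi)<h(X_t)\},\qquad\lambda=\mu-\mu_\tau.
\]
In case (A) the time $\tau\wedge\theta$ satisfies \eqref{a2} and \eqref{a3}, and its monotone form contradicts minimality. So (B) holds, and there is a Borel set $G$ such that
\begin{equation}\label{nowaste}
\mu-\mu_\tau\text{ is carried by }G,\qquad\tau\le T(h1_G)\quad\text{a.s.}
\end{equation}
Start with $g_0=\eps$ and $\theta_0=\infty$. Given $\theta_k\in\mathcal C(g_k)$, let $\theta_{k+1}\le\theta_k$ be minimal in $\mathcal C(g_k)$. Let $G_k$ be the corresponding set in \eqref{nowaste}, and put $g_{k+1}=g_k+\eps1_{G_k}$. Since
\[
g_{k+1}-\eps=(g_k-\eps)\vee(g_k1_{G_k}),
\]
induction gives $\theta_k\le T(g_k-\eps)$. Let $\tau=\lim\theta_k$ and $h=\lim g_k$. Then $\tau\in\mathcal C(h)$, and \eqref{a1} holds because $T(h-\eps)=\inf_kT(g_k-\eps)$. A point of $\{h<\infty\}$ belongs to only finitely many $G_k$, so
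\[
(\mu-\mu_{\theta_{k+1}})(h<\infty)\le\mu(G_k\cap\{h<\infty\})\to0.
\]
By \eqref{lusin} this gives \eqref{a4}.

\step{5}{Construction: Averaging}
Let $(\tau_n,h_n)$ satisfy \eqref{a1}--\eqref{a4} with $\eps=\eps_n\downarrow0$. By the theorem of Koml\'os \cite{Ko}, a sequence bounded in $L^1$ has a subsequence all of whose further subsequences converge a.e.\ in the Ces\`aro sense to one limit. Apply this to $f(\tau_n)$ and $f(h_n)$ for $f$ in a countable dense subset of $C[0,\infty]$. After relabelling a diagonal subsequence we have
\[
\kappa^N_\omega:=\frac1N\sum_{n=N+1}^{2N}\delta_{\tau_n(\omega)}\to\kappa_\omega,
\qquad
\gamma^N_x:=\frac1N\sum_{n=N+1}^{2N}\delta_{h_n(x)}\to\gamma_x
\]
weakly on $[0,\infty]$, for $\PP$-a.e.\ $\omega$ and $\mu$-a.e.\ $x$. Put $\gamma_x=\delta_0$ on the exceptional Borel set of $x$. For $u\in(0,1)$ define the quantiles
\[
t^u(\omega)=\inf\{t:\kappa_\omega([0,t])\ge u\},\qquad
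h^u(x)=\sup\{r:\gamma_x([r,\infty])\ge u\}.
\]
Almost surely,
\begin{equation}\label{upper}
t^u\le T(h^u)\quad\text{for all }u\in(0,1).
\end{equation}
Indeed, suppose that $A(t,X_t,\xi)<a<h^u(X_t)$. Then $\liminf_N\gamma^N_{X_t}((a,\infty])\ge u$. By \eqref{a1}, every large $n$ with $h_n(X_t)>a$ has $\tau_n\le t$. Hence $\kappa_\omega([0,t])\ge u$.

Let $U$ be a new uniform variable known at time $0$. Order the indices $N<n\le2N$ by increasing $\tau_n$. Break ties by decreasing $h_n(X_{\tau_n})$, where $h_n(\partial)=\infty$, and then by the index. Let $J$ be the index in position $\lceil NU\rceil$. It is uniformly distributed and independent of $\omega$. Put
\[
\bar\tau_N=\tau_J,\qquad R_N=h_J(X_{\tau_J}),\qquad\bar\tau=t^U,\qquad Y=X_{\bar\tau}.
\]
The time $\bar\tau_N$ is the $U$-quantile of $\kappa^N$. So it is a randomised stopping time, and $\bar\tau_N\to\bar\tau$ a.s.

We also have $X_{\bar\tau_N}\to Y$ a.s.\ on $\{\bar\tau<\infty\}$. To see this, note that the stopping times $\inf_{M\ge N}\bar\tau_M$ increase to $\bar\tau$. If one of them equals $\bar\tau$, right-continuity applies. If none does, then $X$ is continuous at $\bar\tau$ by quasi-left-continuity. Thus \eqref{lusin} applies to $X_{\bar\tau_N}$ on $\{\bar\tau<\infty\}$.

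Along a subsequence, $(\omega,U,R_N)$ converges in law to $(\omega,U,R)$, where $R$ is defined on an extension and takes values in $[0,\infty]$. The law of $(\omega,U)$ is fixed. Hence, by Lusin's theorem, $(Z_N,R_N)\to(Z,R)$ in law whenever functions $Z_N$ of $(\omega,U)$ converge in probability to $Z$. We use this to derive three properties of $R$.

\step{5.1}{The law of $(Y,R)$}
By \eqref{a3} and lower semicontinuity,
\begin{equation}\label{AR}
A(\bar\tau,Y,0)\le R\quad\text{a.s. on }\{\bar\tau<\infty\}.
\end{equation}
By \eqref{a3} and \eqref{a4}, the law of $(X_{\bar\tau_N},R_N)$ on $\{\bar\tau_N<\infty\}$ is at most $\mu(dy)\gamma^N_y(dr)$, with equality on $\{r<\infty\}$. Moreover $\bar\tau_N\le R_N$, so $\PP(R_N\le a,\bar\tau=\infty)\to0$ for each finite $a$. Test first against nonnegative bounded continuous functions, and then against those that vanish for large $r$. This gives
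\begin{equation}\label{lawYR}
\PP(\bar\tau<\infty,\,Y\in dy,\,R\in dr)\le\mu(dy)\gamma_y(dr),
\quad\text{with equality on }\{r<\infty\}.
\end{equation}

\step{5.2}{A first bound on the rank of $R$}
Let $N<m,n\le2N$ and $D=\{h_m>h_n+\eps_N\}$. On $\{X_{\tau_n}\in D\}$, \eqref{a1} and \eqref{a2} give
\[
\tau_m\le T(h_m-\eps_m)\le T(h_n1_D)\le\tau_n.
\]
So $m$ precedes $n$ in our order; if $\tau_m=\tau_n$ this follows from the rule for ties. Therefore $\gamma^N_{X_{\bar\tau_N}}((R_N+\eps_N,\infty])\le U$ on $\{\bar\tau_N<\infty\}$. The map $(\gamma,r)\mapsto\gamma((r,\infty])$ is lower semicontinuous. Using \eqref{lusin} for the maps $x\mapsto\gamma^N_x$, we obtain
\begin{equation}\label{rank1}
W^-:=\gamma_Y((R,\infty])\le U\quad\text{a.s. on }\{\bar\tau<\infty\}.
\end{equation}

\step{5.3}{A second bound on the rank of $R$}
For every threshold $h$,
\begin{equation}\label{lower}
T(h)\le\bar\tau\quad\text{a.s. on }\{\bar\tau<\infty,\ R\le h(Y)\}.
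\end{equation}
Where $R=\infty$ this is clear, since then $h(Y)=\infty$. For the remaining case let $g$ be any threshold. By \eqref{a2} with $D=\{h_n<g\}$, the event $\{R_N<g(X_{\bar\tau_N}),\ \bar\tau_N<T(g)\}$ is null. These are open conditions, so $\{R<g(Y),\ \bar\tau<T(g)\}$ is null as well. Take $g=(h+1/k)1_C$, let $k\to\infty$ and use \eqref{cont}. This proves \eqref{lower} on $\{Y\in C\}$, and $\PP(Y\in E\setminus C)\le\mu(E\setminus C)$ is arbitrarily small.

If $w\in(0,1)$ is rational and $w\le\gamma_Y([R,\infty])$, then $R\le h^w(Y)$. By \eqref{upper} and \eqref{lower} we then have $t^w\le T(h^w)\le\bar\tau$. Hence
\begin{equation}\label{rank2}
W^+:=\gamma_Y([R,\infty])\le\kappa_\omega([0,\bar\tau])\quad\text{a.s. on }\{\bar\tau<\infty\}.
\end{equation}

\step{6}{Comparison of ranks}
Let $\zeta$ be one more independent uniform variable, and put $W=W^-+\zeta(W^+-W^-)$ on $\{\bar\tau<\infty\}$. Thus $U$ is the rank of the chosen time among those of the path, and $W$ is the rank of the chosen threshold among those of the state. We compute the mean of $W$ from both sides.

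\step{6.1}{Conditioning on the state}
If $(Y,R)$ had the distribution $\mu(dy)\gamma_y(dr)$, then $(Y,W)$ would have the distribution $\mu(dy)\,dw$, and $R$ would equal $h^W(Y)$. So by \eqref{lawYR} we have $R=h^W(Y)$ a.s.\ on $\{\bar\tau<\infty\}$, and
\[
\PP(\bar\tau<\infty,\,Y\in dy,\,W\in dw)=\varphi(y,w)\,\mu(dy)\,dw.
\]
Here $\varphi(y,w)=1$ for $w>\gamma_y(\{\infty\})$, and $\varphi(y,\cdot)$ is a constant in $[0,1]$ for smaller $w$. As $\varphi(y,\cdot)$ is increasing,
\begin{equation}\label{mean1}
\EE(W;\bar\tau<\infty)\ge\tfrac12\PP(\bar\tau<\infty),
\end{equation}
with equality only if $\varphi(y,\cdot)$ is constant for $\mu$-a.e.\ $y$.

\step{6.2}{Conditioning on the path}
Condition on $(\omega,\bar\tau)$, with $\bar\tau<\infty$. Then $Y$ is fixed, and $U$ is uniform on the possibly degenerate interval
\[
[u_0,u_1]=\bigl[\kappa_\omega([0,\bar\tau)),\,\kappa_\omega([0,\bar\tau])\bigr].
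\]
Let $F$ and $F_W$ be the conditional distribution functions of $U$ and $W$. We claim that $F_W\ge F$. By \eqref{rank2} we have $W\le W^+\le u_1$, so it is enough to consider $u_0\le w<u_1$. The intervals $I_r=[\gamma_Y((r,\infty]),\gamma_Y([r,\infty])]$ satisfy $\max I_{r'}\le\min I_r$ for $r<r'$, and $I_R=[W^-,W^+]$.

Suppose first that some $I_r=[\alpha,\beta]$ has $\alpha\le w<\beta\le u_1$. If $U<\alpha$, then \eqref{rank1} forces $R>r$, so $W\le\alpha$. If $\alpha\le U<\beta$, it forces $R\ge r$, so $W\le\alpha+\zeta(\beta-\alpha)$. Hence
\[
F_W(w)\ge F(\alpha)+\frac{w-\alpha}{\beta-\alpha}\bigl(F(\beta)-F(\alpha)\bigr)\ge F(w),
\]
because $F$ is convex on $(-\infty,u_1]$. Suppose next that there is no such $r$. If $U\le w$, then $W^-\le w$ and $W^+\le u_1$, so we must have $W^+\le w$. Again $F_W(w)\ge F(w)$, and the claim is proved.

With $p=\kappa_\omega([0,\infty))$ it follows that
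\begin{equation}\label{mean2}
\EE(W;\bar\tau<\infty)\le\EE(U;\bar\tau<\infty)=\tfrac12\EE p^2\le\tfrac12\EE p=\tfrac12\PP(\bar\tau<\infty).
\end{equation}

\step{7}{Verification}
Equality must hold in \eqref{mean1} and throughout \eqref{mean2}. From \eqref{mean1} we get $\varphi(y,w)=\varphi(y)$, where $\varphi(y)=1$ unless $\gamma_y=\delta_\infty$. From \eqref{mean2} we get $F_W=F$, that is,
\begin{equation}\label{transfer}
(\omega,\bar\tau,W)\text{ and }(\omega,\bar\tau,U)\text{ have the same law on }\{\bar\tau<\infty\}.
\end{equation}
We may therefore replace $W$ by $U$, both in the law of $(Y,W)$ and in the inequality $A(\bar\tau,Y,0)\le h^W(Y)$ given by \eqref{AR}. Recall that $\bar\tau=t^U$ and that $U$ is independent of $\omega$. So for a.e.\ $u$,
\[
\mu_{t^u}=\varphi\mu,\qquad A(t^u,X_{t^u},0)\le h^u(X_{t^u})\quad\text{a.s. on }\{t^u<\infty\}.
\]
For such $u$, the last inequality and \eqref{upper} show that $t^u$ satisfies \eqref{basic} with the deadline belonging to $h^u$. These times increase with $u$ and have the same stopped law. By Proposition~\ref{Pmin} any two of them are a.s.\ equal. By monotonicity there is one time $\tau$ such that a.s.\ $t^u=\tau$ for all $u\in(0,1)$.

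Put $h=h^{1/2}$ and let $D\subseteq E$ be Borel. By \eqref{lower}, $T(h1_D)\le\bar\tau$ a.s.\ on $\{Y\in D,\ W\ge1/2\}$. By \eqref{transfer} the same holds on $\{Y\in D,\ U\ge1/2\}$. Since $\bar\tau=\tau$ and $U$ is independent of $\omega$, it holds on all of $\{X_\tau\in D\}$. With \eqref{upper} this gives
\[
\tau\le T(h)\le T(h1_D)\le\tau\quad\text{a.s. on }\{X_\tau\in D\}.
\]
On $\{\tau=\infty\}$, \eqref{upper} gives $T(h)=\infty$. So $B=\{A<h\}$ is a proper reversed barrier with $\tau_B=\tau$. Finally $\mu_\tau=\varphi\mu\le\mu$, and $\varphi<1$ only where $\gamma_y=\delta_\infty$, in which case $\rho(y)=h(y)=\infty$. This proves (I).

\step{8}{Proof of \textup{(II)} and \textup{(III)}}
Let $\tau=\tau_B$ and $G=\{\rho=\infty\}$. The process does not visit $G$ before $\tau$. In (II), if $\mu(G)=0$ then $\mu_\tau=\mu$. If $\mu(G)>0$, then $\tau<\infty$ a.s., and $\mu_\tau\le\mu$ again forces $\mu_\tau=\mu$.

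In (III) let $f(x)=\PP_x(X_t\in G\text{ for some }t\ge0)$. By the strong Markov property, $\int f\,d\mu_\theta\le\PP(X\text{ visits }G)$ for every randomised stopping time $\theta$, with equality for $\theta=\tau$. Hence $\int f\,d(\mu-\mu_\tau)\le0$. But $f=1$ on $G$, and $G$ carries $\mu-\mu_\tau$. So $\mu_\tau=\mu$.
\end{proof}

\begin{rem}
Quasi-left-continuity cannot be omitted, even in (II). Let $Z$ be uniform on $(0,1)$. Put $X_t=t-Z$ for $t<2Z$ and $X_t=-2$ for $2Z\le t\le2$, and let $X$ move as a Brownian motion after time $2$. Suppose that $\tau$ satisfies \eqref{basic} and that $X_\tau$ is uniform on $(0,1)$. Every visit to $x\in(0,1)$ occurs strictly after time $2x$, so $\rho(x)>2x$ for a.e.\ $x\in(0,1)$. By the Lebesgue density theorem there is a.s.\ a $k$ such that $Z$ is a limit from below of points $x$ with $\rho(x)>2x+1/k$. Such a point is visited at time $x+Z$, which is less than $\rho(x)$ once $Z-x<1/k$. Thus $\tau<2Z$ and $X_\tau<Z$ a.s. This is impossible, since $X_\tau$ and $Z$ have the same law.
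\end{rem}

Randomisation is needed in general, as $X_t=t$ shows. We now determine when it can be avoided. Fix a Borel set $E_0\subseteq E$ with $\PP(X_0\in E_0)=0$; in \cite{CP} this is $\RR\setminus\{0\}$. For a Borel function $\rho$ vanishing off $E_0$ put
\[
\tau_\rho=\inf\{t>0:t\le\rho(X_t)\}.
\]
We say that $\rho$ \emph{fills $\mu$ without randomisation} if this infimum is a.s.\ attained when finite, $\mu_{\tau_\rho}\le\mu$, and $\mu-\mu_{\tau_\rho}$ is carried by $\{\rho=\infty\}$. In that case the barrier \eqref{bar} with $\eta=1_{\{\rho>0\}}$ fills $\mu$ and has entry time $\tau_\rho$.

\begin{teo}[Non-randomised barriers]\label{T2}
The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] Every finite measure carried by $E_0$ is filled without randomisation by some $\rho$.
\item[\textup{(ii)}] $\tau_\rho=\sigma_\rho$ a.s.\ for every Borel $\rho$ vanishing off $E_0$.
\item[\textup{(iii)}] $\tau_\rho=\sigma_\rho$ a.s.\ for every $\rho$ that is continuous on a compact set $C\subseteq E_0$ and vanishes off $C$.
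\end{enumerate}
If they hold, then every law $\mu$ on $E_0$ as in Theorem~\ref{T1}\textup{(II)} or \textup{(III)} satisfies $X_{\tau_\rho}\sim\mu$ for some $\rho$.
\end{teo}

\begin{proof}
1. Suppose that (ii) fails for $\rho$. By measurable selection there is a random time $\theta$, finite with positive probability, such that $0<\theta=\rho(X_\theta)<\sigma_\rho$ on $\{\theta<\infty\}$. By Lusin's theorem $\rho$ is continuous on some compact $C\subseteq E_0$ with $\mu_\theta(C)>0$. Then $\rho1_C$ violates (iii). So (iii) implies (ii).

\smallskip
2. Assume (ii), and let $B$ fill a measure $\mu$ carried by $E_0$. By \eqref{proper} with $D=E_0$, we can set $\rho=\eta=0$ off $E_0$ without changing $\tau_B$. Then $\tau_\rho\le\tau_B\le\sigma_\rho$, so the three times agree. On $\{\tau_B<\infty\}$ we have $X_{\tau_B}\in E_0$, hence $\tau_B>0$, and the infimum is attained by \eqref{basic}. This proves (i) and the final assertion.

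\smallskip
3. Assume (i), and suppose that $\PP(\tau_\rho<\sigma_\rho)>0$ for some $\rho$ as in (iii). Let $\tau=\tau_\rho$ if $\xi<1/2$, and $\tau=\sigma_\rho$ otherwise. The set $\{(t,x):x\in C,\ t\le\rho(x)\}$ is closed. So $\tau$ satisfies \eqref{basic}, $\tau>0$, and $\mu:=\mu_\tau$ is carried by $C$.

Let $\rho'$ fill $\mu$ without randomisation, and put $\tau'=\tau_{\rho'}$ and $D=\{\rho'<\rho\}$. If $X_{\tau'}\in D$, then $\tau'<\rho(X_{\tau'})$ and so $\tau\le\tau'$. If $X_\tau\in E\setminus D$, then $0<\tau\le\rho'(X_\tau)$ and so $\tau'\le\tau$. Lemma~\ref{Lcomp} below, which rests only on Proposition~\ref{Pmin}, gives $\tau'\le\tau$ a.s. Since $\mu_{\tau'}\le\mu_\tau$, comparing total masses gives $\mu_{\tau'}=\mu_\tau$. So $\tau'=\tau$ by Proposition~\ref{Pmin}. This is a contradiction, because $\tau'$ is a function of $X$ and $\tau$ is not.
\end{proof}

\begin{rem}
Let $X$ be real-valued, continuous and unbounded, with $X_0=0$. Then (ii) is necessary even for embedding all \emph{probability} measures on $E_0=\RR\setminus\{0\}$ without randomisation. In Part 3 above, set $\rho=\infty$ on $\{|x|\ge M\}$, with $M$ so large that $\PP(\tau_\rho<\sigma_\rho)$ remains positive. Then $\tau<\infty$ a.s., and the argument is unchanged.
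\end{rem}

On the line we recover functions of time. Condition (c) below is condition (2.38) of \cite{CP}, where it is verified for recurrent diffusions. Neither the Markov property nor the continuity condition (2.37) of \cite{CP} is required.

\begin{cor}[Functions of time]\label{C1}
Let $X$ be a continuous real process with $X_0=0$. Suppose that both $X$ and $-X$ have the following properties:
\begin{enumerate}
\item[\textup{(a)}] $\sup_tX_t=\infty$ a.s.;
\item[\textup{(b)}] with positive probability, $X_t>0$ for arbitrarily small $t$;
\item[\textup{(c)}] $\inf\{t>0:X_t\ge b(t)\}=\inf\{t>0:X_t>b(t)\}$ a.s.\ for every left-continuous increasing $b:(0,\infty)\to(0,\infty]$.
\end{enumerate}
Then for every law $\mu$ with $\mu(\{0\})=0$ there are a left-continuous increasing $b:(0,\infty)\to(0,\infty]$ and a left-continuous decreasing $c:(0,\infty)\to[-\infty,0)$ such that $X_{\tau_{b,c}}\sim\mu$, where
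\[
\tau_{b,c}=\inf\{t>0:X_t\ge b(t)\text{ or }X_t\le c(t)\}.
\]
The hypotheses hold for every continuous centred Gaussian process started at $0$ that is a.s.\ unbounded above and below and whose variance does not vanish identically near $0$.
\end{cor}

\begin{proof}
1. We verify Theorem~\ref{T2}(iii) with $E_0=\RR\setminus\{0\}$. Given $\rho$ and $C$, put
\[
b(s)=\min\{x\in C:x>0,\ \rho(x)\ge s\},\qquad\min\varnothing=\infty.
\]
By compactness $b$ is positive, increasing and left-continuous. If $X_s>b(s)$, then $X$ visited the level $b(s)$ strictly before time $s$, so $\sigma_\rho<s$. If $X_t>0$ and $t\le\rho(X_t)$, then $X_t\ge b(t)$, and (c) gives $\sigma_\rho\le t$. The same argument applies to $-X$, so $\sigma_\rho=\tau_\rho$ a.s.

\smallskip
2. By (a) and Theorem~\ref{T2} there is $\rho$ such that $\tau=\tau_\rho=\sigma_\rho$ embeds $\mu$ and $0<\tau\le\rho(X_\tau)$. Put
\[
b(t)=\sup_{0<s<t}\inf\{x>0:\rho(x)>s\},
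\]
and define $c$ symmetrically. These functions are monotone and left-continuous. If $b(t)=0$ for some $t>0$, then (b) gives $\PP(\sigma_\rho=0)>0$, which is false. So $b>0$, and likewise $c<0$. From $\tau\le\rho(X_\tau)$ we get $\tau_{b,c}\le\tau$.

If $X_t>b(t)$, then $X_s>b(t)$ for some $s<t$. By time $s$ the path has then visited a level $x$ with $\rho(x)>s$, so $\sigma_\rho<t$. The same holds if $X_t<c(t)$. By (c), $\tau=\sigma_\rho\le\tau_{b,c}$ a.s.

\smallskip
3. Let $X$ be Gaussian as stated. Choose $t_k\downarrow0$ with $\EE X_{t_k}^2>0$. Then $\PP(X_{t_k}>0\text{ infinitely often})\ge1/2$, which gives (b). For (c) we use a classical conditioning argument; compare Ylvisaker \cite{Yl}. Almost surely $X$ vanishes wherever its variance does. So if the two infima in (c) differ, there are an interval $I$ with rational endpoints and a rational $t_0\in I$ with two properties: $k(t)=\EE X_tX_{t_0}$ is positive on $I$, and $X\le b$ on $I$ with equality somewhere. Write $X=X'+X_{t_0}k/k(t_0)$, where $X'$ is independent of $X_{t_0}$. Given $X'$, at most one value of $X_{t_0}$ produces the second property. So it has probability zero.
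\end{proof}

In higher dimensions, Theorem~\ref{T2}(ii) can be checked by shifting the barrier in time. This idea goes back to Chacon \cite{Ch}; see also \cite{CP,GOZ}.

\begin{prop}\label{Pshift}
For $0<p<q$ and $s\ge0$ let $Q^{p,q}_s$ be the law of $(X_{t+s})_{p\le t\le q}$. If $Q^{p,q}_0\ll\int_0^1Q^{p,q}_s\,ds$ for all $p$ and $q$, then the conditions of Theorem~\ref{T2} hold.
\end{prop}

\begin{proof}
Fix $\rho$. Let $\Gamma_{p,q}$ be the universally measurable set of paths $x$ such that $t\ge\rho(x_t)$ on $[p,q]$, with equality at some point of $(p,q)$. If $X_{\cdot+s}\in\Gamma_{p,q}$, then $t\mapsto t-\rho(X_t)$ has a local minimum with value $s$. Any function on the half-line has at most countably many local minimum values. By Fubini's theorem $\int_0^1Q^{p,q}_s(\Gamma_{p,q})\,ds=0$, and so $\PP(X\in\Gamma_{p,q})=0$. Finally, $\tau_\rho<\sigma_\rho$ implies $X\in\Gamma_{p,q}$ for some rational $p$ and $q$.
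\end{proof}

This covers every Hunt process with strictly positive transition densities, recurrent or not, with any initial law. It also has non-Markov applications.

\begin{cor}\label{C2}
Let $X$ be fractional Brownian motion in $\RR^d$ with Hurst index $H$, where $Hd<1$. For every law $\mu$ with $\mu(\{0\})=0$ there is a Borel function $\rho$ such that $X_{\tau_\rho}\sim\mu$.
\end{cor}

\begin{proof}
We use two results of Pitt \cite{Pi}. First, for two-sided real fractional Brownian motion and $0<r\le|t|$, the value at $t$ has positive conditional variance given all values at distance at least $r$ from $t$. Second, if $Hd<1$, the occupation measure of $X$ on $[1,2]$ has a.s.\ a continuous density.

Apply the first result to the coordinates of $X_{p+\cdot}-X_p$ at time $-p$. It shows that $X_p$ has a strictly positive conditional density given the increments of $X$ on $[p,q]$. The increments are stationary, so the laws $Q^{p,q}_s$, $s\ge0$, are all equivalent, and Proposition~\ref{Pshift} applies.

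It remains to check that $X$ visits each point a.s. By the second result $X([1,2])$ has interior points. By the positivity of the conditional density of $X_1$, the origin is one of them with positive probability. The event that $X([0,n])$ is a neighbourhood of $0$ for some $n$ is invariant under scaling. Scaling acts ergodically, since $e^{-Ht}X_{e^t}$ is a stationary Gaussian process whose covariance tends to $0$. So this event has probability one, and $\PP(X\text{ visits }x)\to1$ as $x\to0$. By scaling and rotation invariance this probability is the same for all $x\ne0$. Hence it equals one.
\end{proof}

\section{Uniqueness}\label{S3}

The stopping time of Theorem~\ref{T1} does not depend on the choices made in its construction. More generally, it decreases as the measure increases.

\begin{teo}[Uniqueness]\label{T3}
Let $B$ fill $\mu$ and let $B'$ fill $\mu'$, where $\mu\le\mu'$. Then $\tau_{B'}\le\tau_B$ a.s. In particular, all reversed barriers that fill $\mu$ have a.s.\ the same entry time.
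\end{teo}

So if any proper reversed barrier embeds $\mu$, the one from Theorem~\ref{T1} does. The proof uses the following form of an argument of Loynes \cite{Lo}; compare \cite[Theorem 10]{CP}.

\begin{lem}\label{Lcomp}
Let $\tau$ and $\tau'$ be random times, where $\tau'$ satisfies \eqref{basic} for some Borel function. Let $D\subseteq E$ be a Borel set on which $\mu_\tau\le\mu_{\tau'}$. Suppose that $\tau\le\tau'$ a.s.\ on $\{X_{\tau'}\in D\}$, and that $\tau'\le\tau$ a.s.\ on $\{X_\tau\in E\setminus D\}$. Then $\tau'\le\tau$ a.s.
\end{lem}

\begin{proof}
If $X_{\tau'}\in D$ and $X_\tau\notin D$, the hypotheses give $\tau=\tau'$, which is absurd. So $\{X_{\tau'}\in D\}\subseteq\{X_\tau\in D\}$ a.s. Since $\mu_\tau\le\mu_{\tau'}$ on $D$, these two events coincide a.s., and $\mu_\tau=\mu_{\tau'}$ on $D$. The time $\tau\wedge\tau'$ equals $\tau$ on this event and $\tau'$ off it. Hence $\mu_{\tau\wedge\tau'}=\mu_{\tau'}$, and Proposition~\ref{Pmin} gives $\tau\wedge\tau'=\tau'$.
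\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $D=\{\rho'<\rho\}\cup\{\rho'=\rho<\infty,\ \eta'<\eta\}$. Over $D$ we have $B'\subseteq B$, and over $E\setminus D$ we have $B\subseteq B'$. By \eqref{proper},
\[
\tau_B\le\tau^D_{B'}=\tau_{B'}\ \text{ on }\{X_{\tau_{B'}}\in D\},\qquad
\tau_{B'}\le\tau_B^{E\setminus D}=\tau_B\ \text{ on }\{X_{\tau_B}\in E\setminus D\}.
\]
As $\rho'<\infty$ on $D$, we have $\mu_{\tau_B}\le\mu\le\mu'=\mu_{\tau_{B'}}$ there. Lemma~\ref{Lcomp} completes the proof.
\end{proof}

The barrier itself can only be determined in regions that the process can reach. Recall that a continuous real process has \emph{conditional full support} if, for all $0<s<t$, its law on $[s,t]$ given its past up to $s$ a.s.\ charges every uniform neighbourhood of every continuous path starting from $X_s$.

\begin{cor}
If $X$ in Corollary~\ref{C1} has conditional full support, then $b$ and $c$ are uniquely determined by $\mu$. In particular, $b$ and $c$ exist and are unique for real fractional Brownian motion with any $H\in(0,1)$.
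\end{cor}

\begin{proof}
Let $(b,c)$ and $(b',c')$ both embed $\mu$. Their entry times are positive because $\mu(\{0\})=0$, and they are attained by left-continuity. So both pairs define barriers that fill $\mu$, and $\tau_{b,c}=\tau_{b',c'}$ a.s.\ by Theorem~\ref{T3}.

Suppose that $b(t)<b'(t)$. Choose $t_0<t$ with $b(t)<b'(t_0)$, and $s\in(0,t_0)$ with $\PP(\tau_{b',c'}>s)>0$. On this event consider the path that stays at $X_s$ until $t_0$ and then moves linearly to reach a point of $(b(t),b'(t_0))$ at time $t$. All paths close enough to it have $\tau_{b,c}\le t<\tau_{b',c'}$. They have positive probability, a contradiction. By symmetry $b=b'$ and $c=c'$.

Real fractional Brownian motion visits every point, by the proof of Corollary~\ref{C2}, so it satisfies the hypotheses of Corollary~\ref{C1}. It has conditional full support by \cite[Section 4]{GRS}.
\end{proof}

\section{Minimality}\label{S4}

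Monroe \cite{Mo} calls a stopping time minimal if no smaller stopping time gives the same stopped law. The times constructed above have this property even among arbitrary random times. This extends \cite[Proposition 11]{CP}.

\begin{prop}[Minimality]\label{Pmin}
Let $\tau$ be a random time that satisfies \eqref{basic} for some Borel $\rho$. If $\theta\le\tau$ is a random time with $\mu_\theta=\mu_\tau$, then $\theta=\tau$ a.s.
\end{prop}

\begin{proof}
The total masses agree, so $\{\theta<\infty\}=\{\tau<\infty\}$ a.s. Subtracting the common contribution of $\{\theta=\tau\}$ shows that $X_\theta$ and $X_\tau$ have the same law on $\{\theta<\tau\}$. Hence
\[
\EE\bigl(e^{-\rho(X_\theta)}-e^{-\rho(X_\tau)};\,\theta<\tau\bigr)=0.
\]
On this event \eqref{basic} gives $\rho(X_\theta)\le\theta<\tau\le\rho(X_\tau)$, so the integrand is strictly positive. The event is therefore null.
\end{proof}

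\section{Optimality}\label{S5}

For recurrent diffusions the reversed barrier minimises $\EE(\tau\wedge T)$ over all embeddings \cite[Theorem 14]{CP}. Equivalently, it maximises $\EE(T-\tau)^+$. For a general process it comes within a factor of two of the maximum, even when competitors may look into the future. The argument is the familiar one for greedy matchings.

\begin{teo}\label{T4}
Let $B$ fill $\mu$, and let $\theta$ be any random time with $\mu_\theta\le\mu$. Then for all $T>0$,
\[
\PP(\theta<T)\le2\,\PP(\tau_B<T)\qquad\text{and}\qquad
\EE(T-\theta)^+\le2\,\EE(T-\tau_B)^+.
\]
Neither constant can be lowered, even for continuous real processes and stopping times $\theta$ that embed $\mu$.
\end{teo}

\begin{proof}
Write $\tau=\tau_B$. If $\theta<T\le\tau$, then $\rho(X_\theta)\le\theta<T$ by \eqref{basic}. Since $\mu=\mu_\tau$ on $\{\rho<\infty\}$, a second use of \eqref{basic} gives
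\[
\PP(\theta<T\le\tau)\le\mu(\rho<T)=\mu_\tau(\rho<T)\le\PP(\tau<T).
\]
This proves the first inequality, and the second follows by integration.

For sharpness fix $T>2$. Let $X$ follow one of two piecewise linear paths, each with probability $1/2$. The first has vertices $(0,0)$, $(1,1)$ and $(2,-1)$. The second has vertices $(0,0)$, $(2,1)$ and $(T,-1)$. Both are constant afterwards. The law $\mu=(\delta_1+\delta_{-1})/2$ is embedded by $\tau_\rho$, where $\rho(1)=1$, $\rho(-1)=T$ and $\rho=0$ elsewhere. This time equals $1$ on the first path and $T$ on the second. The constant time $\theta=2$ also embeds $\mu$. We have
\[
\frac{\PP(\theta<T)}{\PP(\tau_\rho<T)}=2,\qquad
\frac{\EE(T-\theta)^+}{\EE(T-\tau_\rho)^+}=\frac{2(T-2)}{T-1},
\]
and the second ratio tends to $2$ as $T\to\infty$.
\end{proof}

\end{document}
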